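\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand\INC{{\tt INC}}
\newcommand\FR{{\tt FR}}
\newcommand\Ann{{\tt Ann}}
\newcommand\rk{\operatorname{rk}}
\newcommand\cP{{\mathcal P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cL{{\mathcal L}}
\newcommand\cI{{\mathcal I}}
\newcommand\CC{{\mathbb C}}
\newcommand\eps{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{$K$-theoretic Schubert calculus for $\Lambda$-minuscule classes and
jeu de taquin for $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that minimal increasing tableaux are unique rectification targets in
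every $d$-complete poset, as conjectured in [Ilango--Pechenik--Zlatin '18].
We also prove the Littlewood-Richardson rule that motivated their conjecture.
It computes all $\Lambda$-minuscule structure constants in the $K$-theory of
any symmetrizable Kac-Moody flag variety. The proofs use neither a
classification nor a computer. The main step attaches to an increasing tableau
a residue on a Schubert variety whose annihilator is unchanged by
{\it jeu de taquin}.
\end{abstract}
\maketitle

\section{Introduction}

The {\it jeu de taquin} for increasing tableaux of H.~Thomas and A.~Yong
\cite{TY5} makes sense on any finite poset. We study it on the $d$-complete
posets of R.~Proctor \cite{Pr1,Pr2}. We prove the unique rectification
conjecture of R.~Ilango, O.~Pechenik and M.~Zlatin \cite{IPZ}, together with
the formula for Kac-Moody Schubert calculus that they proposed.

\subsection{Main results}
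Let $G$ be a complex symmetrizable Kac-Moody group, $\Lambda$ a dominant
integral weight and $P$ the corresponding parabolic subgroup. The ring
$K^0(G/P)$ has Schubert classes $\cO^u$, indexed by the minimal coset
representatives $u\in W^P$. These are the structure sheaves of the Schubert
varieties of finite codimension \cite{KK,Ku2}. The
{\bf Schubert structure constants} are defined by the possibly infinite sums
\[\cO^u\cO^v=\sum_{w} C_{u,v}^w\,\cO^w.\]

An element $w$ is {\bf $\Lambda$-minuscule} if it has a reduced word
$s_{i_n}\cdots s_{i_1}$ with
\[\langle s_{i_{k-1}}\cdots s_{i_1}\Lambda,\alpha_{i_k}^\vee\rangle=1
\qquad (1\leq k\leq n).\]
Its {\bf heap} $\cP$ is the partial order on $\{1,\dots,n\}$ generated by
placing $k$ below $l$ whenever $k<l$ and the nodes $i_k,i_l$ are equal or
adjacent. Every $d$-complete poset is such a heap \cite{Pr2}. (As in
\cite{IPZ}, our order is the reverse of Proctor's.) We call the elements of
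$\cP$ {\bf boxes} and its order ideals {\bf shapes}. The shapes index the
elements of $W^P$ below $w$. Hence every nonzero $C_{u,v}^w$ with $w$
$\Lambda$-minuscule has the form $C_{\lambda,\mu}^\nu$ for shapes
$\lambda,\mu\subseteq\nu$.

For a minuscule variety of finite type, Thomas and Yong gave a
{\it jeu de taquin} rule in cohomology \cite{TY2}. In $K$-theory, such a rule
was proved for Grassmannians in \cite{TY5}, and for maximal orthogonal
Grassmannians by E.~Clifford, Thomas and Yong \cite{CTY}. A.~Buch and
M.~Samuel \cite{BS} completed the minuscule case, using a computer in types
$E_6$ and $E_7$. In the Kac-Moody setting, P.-E.~Chaput and N.~Perrin
\cite{CP} obtained a rule in cohomology, that is, for
$|\nu|=|\lambda|+|\mu|$. Their proof runs through Proctor's classification.

An {\bf increasing tableau} of shape $\nu/\lambda$ is a strictly
order-preserving labeling of $\nu\setminus\lambda$ by positive integers. It is
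{\bf straight} if $\lambda=\emptyset$. Let $\rk(x)$ be the largest size of a
chain with top element $x$. The {\bf minimal tableau} $M_\mu$ of \cite{BS}
gives each $x\in\mu$ the label $\rk(x)$. Repeated slides, recalled in
Section~2, turn any increasing tableau into a straight one, called a
{\bf rectification}. In general the outcome depends on the slides chosen. The
following was conjectured in \cite{IPZ}.

\begin{Theorem}\label{thm:main}
Let $\cP$ be the heap of a $\Lambda$-minuscule element, for instance any
$d$-complete poset. If some rectification of an increasing tableau $T$ in $\cP$
is $M_\mu$, then every rectification of $T$ is $M_\mu$.
\end{Theorem}

Let $D_{\lambda,\mu}^\nu$ count the increasing tableaux of shape $\nu/\lambda$
with rectification $M_\mu$.

\begin{Theorem}\label{thm:main2}
For all shapes $\lambda,\mu\subseteq\nu$ in $\cP$ we have
$C_{\lambda,\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}D_{\lambda,\mu}^\nu$.
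\end{Theorem}

Theorem~\ref{thm:main} was proved in \cite{IPZ} for posets assembled from
minuscule posets by slant sums. Even for those posets,
Theorem~\ref{thm:main2} was left as a conjecture. We know of no later progress
on either statement. Our arguments do not rely on the known cases, so they also
prove the minuscule rule of \cite{BS} uniformly. They do not cover
cominuscule classes such as those of the Lagrangian Grassmannian.

\begin{Example}
Start with the Young diagram $(3,3,2)$, with least box $(1,1)$. Attach a
two-element chain below $(1,1)$, and a chain $y<y'$ above $(2,2)$. The
resulting poset $\cP$ is a ``bird'' in the classification of \cite{Pr1}, and
is not treated in \cite{IPZ}. It indexes a Schubert variety in the affine
Grassmannian of $E_6$. Let $\nu=\cP$, let $\lambda$ be the complement of the
five boxes listed below, and let $\mu$ be the chain ending at $(1,2)$. The
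tableaux that rectify to $M_\mu$ are the columns of
\[\begin{array}{c|ccccc}
(2,2)&1&1&1&1&1\\
(2,3)&4&4&2&4&2\\
(3,2)&2&3&3&3&3\\
y&2&2&2&2&3\\
y'&3&3&4&4&4
\end{array}\]
Therefore $C_{\lambda,\mu}^\nu=(-1)^{12-7-4}\cdot5=-5$.\qed
\end{Example}

Both theorems rest on an invariant of arbitrary increasing tableaux. A
straight tableau $U$ satisfies $U(x)\geq\rk(x)$. Its {\bf frozen part} is the
shape
\[\FR(U)=\{x: U(x)=\rk(x)\}.\]
Write $T\equiv T'$ for the equivalence relation generated by slides.

\begin{Theorem}\label{thm:frozen}
If $U$ and $U'$ are straight tableaux in $\cP$ and $U\equiv U'$, then
$\FR(U)=\FR(U')$.
\end{Theorem}

Finally, let $\{\cI^u\}$ be the basis dual to the structure sheaves of the
finite-dimensional Schubert varieties. In finite type, these are the ideal
sheaves of boundaries. Write $E_{u,v}^w$ for its structure constants. The next
statement extends rules of \cite{TY8,CTY}.

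\begin{Corollary}\label{cor:dual}
We have $E_{\lambda,\mu}^\nu=(-1)^{|\nu|-|\lambda|-|\mu|}\sum_\kappa
D_{\lambda,\mu}^\kappa$, summed over the shapes $\kappa\subseteq\nu$ for which
$\nu/\kappa$ is an antichain.
\end{Corollary}

\subsection{Organization of the proof}
Our plan comes from \cite{CTY}. That paper never compares two rectification
orders directly. It copies a shifted tableau into an auxiliary setting, a
doubled shape, where every slide can be imitated. An invariant available there
fixes an initial piece of each rectification, and one peels off a layer and
uses induction. In \cite{CTY} the initial piece is the first row. Here it is
the frozen part.

For a general $d$-complete poset we have no doubled shape, so we use the
Schubert variety itself as the auxiliary setting. A tableau is copied to a
contour of integration, with one hyperplane for each label, and a slide is
imitated by moving the contour. Reading tableaux from the orders of magnitude
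of Pl\"ucker coordinates is an idea of K.~Purbhoo \cite{Pu}, who treated
standard tableaux and Grassmannians. Our hyperplanes are modeled on the
consecutive minors that define positroid varieties \cite{KLS}. The invariant
we obtain plays the role that Hecke permutations play in \cite{BS}.

Section~2 collects facts about slides and Schubert varieties. Section~3
constructs the invariant. In Section~4 we show that it detects the frozen part
and deduce Theorem~\ref{thm:main}. The same contours bound a space of canonical
sections from below by a number of tableaux. Associativity with the Chevalley
formula forces this bound to be exact, which gives Theorem~\ref{thm:main2}.
This adapts the ``Pieri rule plus associativity'' method of \cite{TY5,CTY} to
a setting with no Pieri rule. Section~5 proves Corollary~\ref{cor:dual}.

\section{Jeu de taquin and Schubert varieties}

Let $\INC_q(\nu/\lambda)$ be the set of increasing tableaux with labels in
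$\{1,\dots,q\}$; labels may be skipped. To {\bf slide} such a tableau $T$ into
a set of maximal boxes of $\lambda$, put a $\bullet$ in each of those boxes.
Then for $j=1,\dots,q$ in turn perform a {\bf switch}: simultaneously, each
$\bullet$ covered by a $j$ becomes $j$, and each $j$ covering a $\bullet$
becomes $\bullet$. At the end erase the $\bullet$'s.

We need two facts from \cite{TY5,BS} whose proofs apply to any finite poset.
First, erasing all labels $1$ preserves the relation $\equiv$. Second, a tableau
$S\in\INC_m(\lambda)$ prescribes a rectification $U$ of $T$: slide into the
boxes that $S$ labels $m,m-1,\dots,1$. Recording where the $\bullet$'s stop
gives a tableau $S'$. This map $(S,T)\mapsto(U,S')$, called {\bf infusion}, is
a bijection
\begin{equation}\label{eqn:infusion}
\bigsqcup_\lambda \INC_m(\lambda)\times\INC_q(\nu/\lambda)\ \longrightarrow\
\bigsqcup_\pi \INC_q(\pi)\times\INC_m(\nu/\pi),
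\end{equation}
and infusion of $(U,S')$ returns $(S,T)$.

Now fix a $\Lambda$-minuscule $w$ with heap $\cP$, and let $n=|\cP|$. The
{\bf color} of the box $k$ is $c(k)=i_k$. The following facts are in
\cite{Pr2,St,CP}.
\begin{itemize}
\item Boxes of equal or adjacent colors are comparable. The two boxes of a
cover $x\lessdot y$ have adjacent colors.
\item Each connected component of $\cP$ has a least box, is graded by $\rk$,
and has colors forming a tree. So boxes of one color have ranks of one parity.
\item The Bruhat interval below $w$ in $W^P$ is the lattice of shapes. The
element $w_\kappa$ of shape $\kappa$ satisfies
$w_\kappa\Lambda=\Lambda-\sum_{x\in\kappa}\alpha_{c(x)}$.
\end{itemize}

The Demazure module $V=V_w(\Lambda)$ has a basis of extremal vectors
$v_\kappa$. The Chevalley generator $e_i$ removes a maximal box of color $i$
from $\kappa$, and gives zero if there is none. If a box of color $i$ can be
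added to $\kappa$, then $f_i$ adds it. Let $p_\kappa$ be the dual coordinates,
and let $N\subset GL(V)$ be the unipotent group generated by the
$\exp(ae_i)$. The Schubert variety $X\subset{\mathbb P}(V)$ of $w$ is the union
of the cells $N[v_\kappa]\cong\CC^{|\kappa|}$; see \cite{Ku1}.

Let $R$ be the homogeneous coordinate ring of $X$. A {\bf standard monomial}
is a product $p_{\kappa_1}\cdots p_{\kappa_m}$ with
$\kappa_1\subseteq\dots\subseteq\kappa_m$. We have $R_m=V_w(m\Lambda)^*$. By
Littelmann's path model for Demazure modules \cite{Li}, $\dim R_m$ is the number
of standard monomials of degree $m$, because every Bruhat cover below $w$
subtracts just one simple root.

For $\theta=\nu/\lambda$, let $R_\theta$ be the quotient of $R$ by the
$p_\kappa$ with $\kappa\notin[\lambda,\nu]$, and let
$X_\theta=\operatorname{Proj}R_\theta$. As a set, this is the Richardson variety
of the pair $w_\lambda\leq w_\nu$. For a linear extension $x_1,\dots,x_d$ of
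$\theta$, define
\[\gamma_\theta(t)=\exp(t_{x_d}f_{c(x_d)})\cdots\exp(t_{x_1}f_{c(x_1)})\,
v_\lambda,\qquad t\in(\CC^*)^\theta.\]
Write $t^B=\prod_{x\in B}t_x$ and $z(B)=\sum_{x\in B}z(x)$. Call
$z:\theta\to{\mathbb Q}$ {\bf ascending} if it increases strictly along the
boxes of each color. The $z$-initial form of a Laurent polynomial in $t$ is the
sum of its terms of least $z$-weight. Expanding $\gamma_\theta$ gives
\begin{equation}\label{eqn:leading}
p_\kappa(\gamma_\theta(t))=t^{\kappa/\lambda}+\sum_B t^B
\qquad(\lambda\subseteq\kappa\subseteq\nu),
\end{equation}
where $B$ runs over certain other subsets of $\theta$ with the same multiset of
colors. Since $\kappa/\lambda$ uses the lowest boxes of each color in $\theta$,
the initial form is $t^{\kappa/\lambda}$ for every ascending $z$.

Let $Y_\theta$ be the toric variety of the order polytope of $\theta$. It is
parametrized by $p_\kappa=t^{\kappa/\lambda}$ and is projectively normal
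\cite{Hi}. The next lemma is familiar in finite type \cite{GL}. Put
$\cO_\theta=[\cO_{X_\theta}]\in K_0(X)$, and let $\cL$ denote twisting by
$\cO(1)$.

\begin{Lemma}\label{lem:smt}
\begin{itemize}
\item[(a)] The standard monomials form a basis of $R$. Any monomial in the
$p$'s is a combination of standard monomials whose least shape is contained in,
and whose greatest shape contains, each of its shapes.
\item[(b)] For ascending $z$, rescale each coordinate $p_\kappa$ by
$\eps^{-z(\kappa/\lambda)}$. Then $X_\theta$ has flat limit $Y_\theta$ as
$\eps\to0$. The scheme $X_\theta$ is integral, with rational singularities, and
$\gamma_\theta$ is an open embedding of $(\CC^*)^\theta$ in it.
\item[(c)] $\cL\,\cO_{\nu/\lambda}=\sum_{\kappa}\cO_{\kappa/\lambda}
=\sum_{\kappa}\cO_{\nu/\kappa}$, where $\lambda\subseteq\kappa\subseteq\nu$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (\ref{eqn:leading}), the standard monomials with shapes in $[\lambda,\nu]$
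have distinct initial forms on $\gamma_\theta$, so they are independent there.
Taking $\theta=\cP$ and counting dimensions gives the basis. Suppose a standard
monomial with extreme shapes $\alpha\subseteq\beta$ occurs in the expansion of a
monomial $F$. By independence, $F$ is nonzero on $\gamma_{\beta/\alpha}$. So all
shapes of $F$ lie in $[\alpha,\beta]$. This proves (a).

It follows that $R_\theta$ has as a basis the standard monomials on
$[\lambda,\nu]$, that it is a domain, and that its initial algebra is the ring
of $Y_\theta$. This gives the degeneration. Rational singularities follow from
\cite{El}. Let $x=x_d$ have color $i$. The $SL_2$ factorization
$\exp(t_xf_i)=\exp(t_x^{-1}e_i)\dot s_i\,b(t_x)$, with $b(t_x)$ in the Borel
subgroup, shows that a point of the cell $N[v_\nu]$ determines $t_x$. By
induction $\gamma_\theta$ is injective. As $X_\theta$ is normal of dimension
$d$, it is an open embedding.

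For (c), filter the irrelevant ideal of $R_\theta$ by adjoining the $p_\kappa$
one at a time, larger shapes first. By (a), the successive quotients are the
modules $R_{\kappa/\lambda}(-1)$. Adjoining smaller shapes first gives the
$R_{\nu/\kappa}(-1)$.
\end{proof}

Slides act independently on the components of $\cP$. Also $X_\theta$ is the
product of the corresponding varieties for the components. So
Theorems~\ref{thm:main} and~\ref{thm:frozen}, as well as the identity
(\ref{eqn:goal}) from which we derive Theorem~\ref{thm:main2}, reduce to the
connected case. In proving them we assume that $\cP$ is connected, with least
box $\hat0$.

\section{The residue argument}

Fix an integer $q>n$ that bounds all labels under consideration. Put
$\delta=1/(4n)$, and let $\eps>0$ be sufficiently small. We write $f\sim g$ if
$f/g\to1$ uniformly as $\eps\to0$.

For $-n\leq r\leq 2q$, let $\sigma_r$ be the product of the commuting elements
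$\exp(-a_re_i)$, over the colors $i$ whose boxes have rank congruent to $r$
modulo $2$. Given $g\in N$, define
\[p_\kappa^{(r)}=p_\kappa\circ\sigma_r\sigma_{r-1}\cdots\sigma_{-n}\,g,\qquad
H_j=p_\emptyset^{(2j-1)},\qquad H=H_1\cdots H_q.\]
For $g=1$ we have
\begin{equation}\label{eqn:expansion}
p_\kappa^{(r)}=\sum_{\kappa'\supseteq\kappa}\ \sum_\tau\
\prod_{x\in\kappa'/\kappa}(-a_{\tau(x)})\ p_{\kappa'},
\end{equation}
where $\tau:\kappa'/\kappa\to\{-n,\dots,r\}$ is strictly order-reversing and
$\tau(x)$ has the parity of $\rk(x)$. Our basic choice of parameters is
$a_r=\eps^{-r/2}$ and $g=1$. For $r\geq1$, every $p_{\kappa'}$ with
$\kappa'\supseteq\kappa$ then has a nonzero coefficient. We allow any
$(a,g)$ so close to the basic choice that these coefficients change by a
relative amount less than $\eps$. This freedom is used only in Section~4.2.

We regard the $p_\kappa$ as functions of $t$ through $\gamma_\cP$, so that
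$p_\emptyset=1$. Let $\cB$ be the algebra they generate. Put
\[u_x=\eps^{\rk(x)/2}\,t_x,\]
and define the {\bf level} $\ell(x)$ by $|u_x|=\eps^{\ell(x)}$. A point is
{\bf admissible} if, with $\eta=1/10$,
\begin{equation}\label{eqn:gaps}
\ell(y)-\ell(x)\geq\eta\ \text{ for } x\lessdot y,\qquad
\ell(y')-\ell(x)\geq1+\eta\ \text{ for } x\lessdot y\lessdot y'.
\end{equation}
These conditions are convex in $\ell$. Let $\kappa_x=\{y:y\not\geq x\}$.

\begin{Lemma}\label{lem:estimates}
At admissible points the following hold.
\begin{itemize}
\item[(a)] $p_\kappa\sim t^\kappa$.
\item[(b)] If $|1-\eps^{-j}u_x|\geq\delta/4$ for all $x$, then
$H_j\sim\prod_{x\in\cP}(1-\eps^{-j}u_x)$.
\item[(c)] If $r=\rk(x)+2k$ with $k\geq0$, and $\ell(y)\geq\rk(y)+k+\frac12$
for all $y\geq x$, then $p_{\kappa_x}^{(r)}\sim t^{\kappa_x}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We have $|t_x|=\eps^{z(x)}$ with $z=\ell-\rk/2$. Boxes of one color differ in
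rank by an even number. So by (\ref{eqn:gaps}), $z$ increases by at least
$\eta$ from each to the next. Now (a) follows from (\ref{eqn:leading}).

In the expansion (\ref{eqn:expansion}) of $H_j$, the pointwise largest $\tau$
is $\tau(x)=2j-\rk(x)$. Hence the term of $H_j$ indexed by $\kappa$ is
asymptotic to $\prod_{x\in\kappa}(-\eps^{-j}u_x)$. The product in (b) has one
such term for every subset of $\cP$. A subset that is not a shape contains some
$y$ and omits some $x\lessdot y$. Exchanging them enlarges its term by a factor
of at least $\eps^{-\eta}$, so such terms are negligible. The hypothesis makes
the product comparable to its largest term, which proves (b).

In (c), each term other than $p_{\kappa_x}$ acquires factors $a_{\tau(y)}t_y$
with $y\geq x$. Such a factor has exponent at least
$\ell(y)-\rk(y)/2-r/2\geq\frac12$.
\end{proof}

A {\bf contour} is a product of circles, one for each box $x$, of two kinds:
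\begin{itemize}
\item $x$ is {\bf pinned} at a level $j\in\{1,\dots,q\}$, meaning
$|1-\eps^{-j}u_x|=\delta$;
\item $x$ is {\bf free} at a rational level $\ell\notin\{1,\dots,q\}$, meaning
$|u_x|=\eps^\ell$.
\end{itemize}
We require these levels to satisfy (\ref{eqn:gaps}) with $\eta=1/6$. By
Lemma~\ref{lem:estimates}, neither $H$ nor any $p_\kappa$ vanishes on a contour.
Changing the free levels without crossing any of $1,\dots,q$ is a homotopy that
avoids their zeros.

Let $\Omega$ be a volume form on the cell $\{p_\cP\neq0\}\cong\CC^n$ of $X$. By
Lemma~\ref{lem:smt}(b) it has no zeros on the torus, so it is a monomial times
$\prod du_x$. Let $\cA$ be an algebra with
$\cB\subseteq\cA\subseteq\CC[t_x^{\pm1},p_\kappa^{-1}]$. We say that a contour
$\Gamma$ {\bf kills} $F\in\cB$ {\bf over} $\cA$ if
\[\int_\Gamma \frac{Fh\,\Omega}{H}=0\qquad\text{for all }h\in\cA.\]
The {\bf thickening} of $\Gamma$ replaces each free circle by the annulus
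$\frac12\leq\eps^{-\ell}|u_x|\leq2$. A function is {\bf approximable} if it is a
uniform limit of elements of $\cA$ on the thickening. Approximable functions
may be used as $h$. By the geometric series, if $h$ is approximable and
$|h-1|\leq\frac23$, then $1/h$ is approximable.

Given $T\in\INC_q(\nu/\lambda)$, extend $T$ to a strictly increasing integer
function on $\cP$, with values at most $-1$ on $\lambda$ and at least $q+2$
outside $\nu$. Let $\Gamma_T$ be the contour with these levels. Thus the labeled
boxes are pinned and the others are free. Define the ideal
\[\Ann(T)=\{F\in\cB:\Gamma_T\text{ kills $F$ over }\CC[t_x^{\pm1}]\}.\]
It does not depend on the extension. It is a proper ideal: for $F=1$ and a
suitable monomial $h$, the integrand is asymptotic to
$\prod_{x\in\nu/\lambda}(1-\eps^{-T(x)}u_x)^{-1}\prod_{x\in\cP}du_x/u_x$, whose
integral is $\pm(2\pi i)^n$.

Our goal in this section is:

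\begin{Lemma}\label{lem:invariant}
If $T'$ is obtained from $T$ by a slide, then $\Ann(T')=\Ann(T)$.
\end{Lemma}

Two ways of altering a contour will be used.

\begin{Lemma}\label{lem:cross}
Let $\Gamma$ and $\Gamma'$ be contours that differ only at a box $b$, which is
free in $\Gamma$. Suppose that $\phi\sim u_b$ at admissible points, where $\phi$
is holomorphic, and that $\phi$ and $\phi^{-1}$ are approximable for $\Gamma$. If
$\Gamma$ kills $F$ over $\cA$, then so does $\Gamma'$.
\end{Lemma}

\begin{proof}
Take an open annulus slightly larger than is needed to contain both circles for
$b$. Remove from it the discs $|1-\eps^{-j}s|\leq\delta/2$, for
$1\leq j\leq q$. What remains is a connected domain $\Delta$. Let the variables
other than $u_b$ lie on their circles. By Rouch\'e's theorem, for $s\in\Delta$
the equation $\phi=s$ has a unique solution $u_b\sim s$. So we may use $\phi$ as
a coordinate in place of $u_b$. After a small homotopy, it is $\phi$ that runs
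over the circle for $b$ in each contour.

Fix $h\in\cA$. Integrating $Fh\Omega/H$ over the other variables leaves a
holomorphic form $\Psi(s)\,ds$ on $\Delta$. The hypothesis, applied to $h\phi^m$
for all $m\in{\mathbb Z}$, says that every Laurent coefficient of $\Psi$ on the
circle of $\Gamma$ is zero. Hence $\Psi=0$ on $\Delta$, and the integral over
$\Gamma'$ is zero.
\end{proof}

Taking $\phi=u_b$, we obtain
\begin{equation}\label{eqn:monotone}
\Ann(T)\subseteq\Ann(T^+)\quad\text{if $T^+$ is $T$ with one more labeled box.}
\end{equation}

\begin{Lemma}\label{lem:null}
Suppose that $x\lessdot y$ are free in $\Gamma$, and that none of $1,\dots,q$
lies between their levels. Let $h$ be a polynomial in the $p_\kappa$ and in those
$p_\kappa^{-1}$ for which $\kappa$ contains both or neither of $x,y$. Then
$\int_\Gamma h\,\Omega/H=0$.
\end{Lemma}

\begin{proof}
The inverted coordinates include $p_\emptyset$ and $p_\cP$. So the integrand is
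a holomorphic top form on the smooth open set $X'\subset X$ where $H$ and these
coordinates are nonzero. It is enough to show that $\Gamma$ bounds in $X'$.

Apply Lemma~\ref{lem:smt}(b) with $z=\ell-\rk/2$, where $\ell$ gives the levels
of $\Gamma$. Put $s_b=\eps^{-\ell(b)}u_b$. As $\eps\to0$, the contour converges
to a torus $\Gamma_0\subset Y_\cP$, on which $p_\kappa=s^\kappa$. Let $s_x$ range
over the closed unit disc, while $s_xs_y$ and the remaining variables stay on
their circles. This is possible since a shape containing $y$ contains $x$. We get
a compact chain $Q\subset Y_\cP$ with boundary $\Gamma_0$.

The points of $Q$ lie in the dense torus, or in the orbit of the facet of the
order polytope given by $x\lessdot y$. So they are smooth points of $Y_\cP$. The
inverted coordinates do not involve the disc variable. Suitably normalized, $H_j$
converges to a combination of the $p_\kappa$ with
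$\{\ell<j\}\subseteq\kappa\subseteq\{\ell\leq j\}$. These shapes also contain
both or neither of $x,y$. On $Q$ the limit is therefore a nonvanishing monomial
times $\prod_{\ell(b)=j}(1-s_b)$, which is nonzero.

A flat family is a submersion at the smooth points of a fiber. Hence $Q$ deforms
to a chain in $X'$ for small $\eps$. Its boundary is uniformly close to $\Gamma$
in the rescaled coordinates, so the two are homotopic in $X'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Let $T$ and $T'$ have shapes $\nu/\lambda$ and $\nu'/\lambda'$. We work over
\[\cA=\cB\,[\,p_\kappa^{-1}:\ \kappa\subseteq\lambda'\text{ or }
\kappa\supseteq\nu\,].\]
Call two contours {\bf alike} if they kill the same elements over $\cA$.

Call a shape $\kappa$ {\bf good} for a contour if $p_\kappa^{-1}$ is
approximable. Suppose that $\kappa\subseteq\kappa'$ and that all boxes of
$\kappa'/\kappa$ are pinned. By Lemma~\ref{lem:estimates}(a) and the choice of
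$\delta$, a constant multiple of $p_{\kappa'}/p_\kappa$ is within $\frac12$ of
$1$, and so is its reciprocal. Hence
\begin{equation}\label{eqn:good}
\text{$\kappa$ is good if and only if $\kappa'$ is good.}
\end{equation}

\noindent{\bf Step I}: {\it $\Ann(T)$ is the set killed by $\Gamma_T$ over
$\cA$, and likewise for $T'$.} Elements of $\cA$ are uniform limits of Laurent
polynomials, by Lemma~\ref{lem:estimates}(a). We must show the converse.

By (\ref{eqn:good}), the shapes in $[\lambda,\nu]$ are good for $\Gamma_T$. If
the antichain $\lambda/\lambda'$ is $B\sqcup B'$, then
$p_{\lambda'\cup B}\,p_{\lambda'\cup B'}\sim p_{\lambda'}p_\lambda$. So the shapes
in $[\lambda',\lambda]$ are good too. Thus there is a maximal chain of good
shapes. The ratios of consecutive coordinates along it give functions
$\phi_x\sim u_x$, for all $x\in\cP$, with $\phi_x^{\pm1}$ approximable.

In the variables $\eps^{-\ell(x)}u_x$, the map $\phi=(\phi_x)$ tends to the
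identity uniformly on each fixed polyannulus. For small $\eps$ it therefore has a
holomorphic inverse on a polyannulus containing the image of the thickening.
Expanding in Laurent series in $\phi$ shows that the $u_x^{\pm1}$ are
approximable. For $T'$, use the chain $\lambda'\subseteq\nu'\subseteq\nu$ in the
same way.

\medskip
It remains to prove that $\Gamma_T$ and $\Gamma_{T'}$ are alike. Let $T_j$ be the
filling reached after the $\bullet$'s have been switched with $1,\dots,j$. We
define two contours from $T_j$. In both, the boxes outside $\nu/\lambda'$ keep
their levels, and labeled boxes are pinned at their labels, with the exceptions
stated.
\begin{itemize}
\item In $\Gamma_j^+$, the $\bullet$'s are free at level $j+\frac13$. The labels
$j$ covered by a $\bullet$ are free at level $j-\frac13$.
\item In $\Gamma_{j+1}^-$, the $\bullet$'s are free at level $j+\frac23$. The
labels $j+1$ covering a $\bullet$ are free at level $j+\frac43$.
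\end{itemize}
Levels increase by at least $\frac23$ along each cover, so these are contours.
Also $\Gamma_0^+$ is homotopic to $\Gamma_T$, and $\Gamma_{q+1}^-$ to
$\Gamma_{T'}$.

\medskip
\noindent{\bf Step II}: {\it $\Gamma_j^+$ and $\Gamma_{j+1}^-$ are alike.} In
$T_j$, let $A$ be the set of labels $j$ covered by a $\bullet$, and $B$ the set
of labels $j+1$ covering a $\bullet$. Move the $\bullet$'s to level $j+\frac12$
in both contours. Let $\Gamma$ be the contour in which, in addition, $A$ is free
at $j-\frac13$ and $B$ is free at $j+\frac43$.

In $\Gamma_j^+$, the pinned circle of each box of $B$ is homologous to the
difference of the free circles at levels $j+\frac56$ and $j+\frac43$. Condition
(\ref{eqn:gaps}) holds throughout this range with $\eta=1/6$. The tightest case
is a chain from $A$ through a $\bullet$ to $B$, where the gap is at least
$\frac56+\frac13=\frac76$. Expand the product of these differences. One term is
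$\pm\Gamma$. Every other term has a box at level $j+\frac56$ covering a
$\bullet$, and both boxes lie in $\nu/\lambda'$. By Lemma~\ref{lem:null}, such a
term contributes zero.

In $\Gamma_{j+1}^-$, expand in the same way the pinned circles of $A$, using the
levels $j-\frac13$ and $j+\frac16$. The tightest gap is now
$\frac43-\frac16=\frac76$, and again only $\pm\Gamma$ contributes.

\medskip
\noindent{\bf Step III}: {\it $\Gamma_j^-$ and $\Gamma_j^+$ are alike.} A box
altered by the switch with $j$ has the same circle in both contours. Its level is
$j-\frac13$ if it held a $\bullet$, and $j+\frac13$ if it held a $j$. So the
contours differ only at the $\bullet$'s that do not move, whose levels change
from $j-\frac13$ to $j+\frac13$. Change these one at a time.

Let $\alpha$ consist of $\lambda'$ and the boxes of $T_j$ labeled less than $j$.
Let $\beta$ be $\nu$ without the boxes labeled more than $j$. By
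(\ref{eqn:good}), both shapes are good for all the contours involved. A $\bullet$
at $b$ that does not move can be added to $\alpha$ and removed from $\beta$.
Thus $p_{\alpha\cup b}/p_\alpha\sim t_b$ and
$p_{\beta\setminus b}/p_\beta\sim t_b^{-1}$ are approximable. Their product is
close to $1$, so the first has an approximable reciprocal.
Lemma~\ref{lem:cross} now applies in both directions.
\end{proof}

\section{Proofs of the main results}

Let $J_x^{(r)}\subseteq\cB$ be the ideal generated by the $p_\kappa^{(r)}$ with
$x\notin\kappa$. It defines a translate of the opposite Schubert variety of the
shape $\langle x\rangle=\{y:y\leq x\}$. Write $U+k$ for the tableau $U$ with $k$
added to each label.

\begin{Lemma}\label{lem:detect}
Let $k\geq0$, and let $U$ be a straight tableau with labels in
$\{k+1,\dots,q\}$. Let $x\in\cP$ satisfy $\rk(x)+k\leq q$, and put
$r=\rk(x)+2k$. Then $J_x^{(r)}\subseteq\Ann(U)$ if and only if $U$ labels $x$ by
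$\rk(x)+k$.
\end{Lemma}

\begin{proof}
If $x$ does not have this label, then its level in $\Gamma_U$ is at least
$\rk(x)+k+1$. By Lemma~\ref{lem:estimates}(c), the reciprocal of
$p_{\kappa_x}^{(r)}\in J_x^{(r)}$ is a uniform limit of Laurent polynomials.
Since $1\notin\Ann(U)$, we get $p_{\kappa_x}^{(r)}\notin\Ann(U)$.

We prove the other implication by induction on $\rk(x)$, for all $k$. By
(\ref{eqn:monotone}) we may assume $U=M_{\langle x\rangle}+k$.

If $x=\hat0$, then $J_x^{(r)}$ is generated by $H_{k+1}$. The other $H_j$ have
no zeros when the pinned circle of $\hat0$ is filled in to a disc. So
$H_{k+1}\in\Ann(U)$ by Cauchy's theorem.

Otherwise choose $y\lessdot x$. By induction, $J_y^{(r-1)}\subseteq\Ann(U)$.
Erase the label of $\hat0$ and slide into that box. The $\bullet$'s pass through
all the boxes of each rank of $\langle x\rangle$ in turn, and the result is
$M_{\langle x\rangle\setminus x}+(k+1)$. By induction,
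Lemma~\ref{lem:invariant} and (\ref{eqn:monotone}), we get
$J_y^{(r+1)}\subseteq\Ann(U)$.

Now compute modulo $\Ann(U)$. The operator $\sigma_r$ never removes $y$, so
$J_y^{(r)}=J_y^{(r-1)}$. Thus $p_\kappa^{(r)}=0$ whenever $y\notin\kappa$. If
instead $y$ is a maximal box of $\kappa$, then
\[0=p_{\kappa\setminus y}^{(r+1)}
=-a_{r+1}\sum_A(-a_{r+1})^{|A|}\,p^{(r)}_{\kappa\cup A}.\]
Here $A$ runs over the sets of boxes other than $y$ that can be added to
$\kappa\setminus y$ and have rank of the parity of $r+1$. The box $y$ is still
maximal in $\kappa\cup A$. So $p_\kappa^{(r)}=0$ by downward induction on
$\kappa$. Altogether, $p_\kappa^{(r)}=0$ whenever $\kappa$ contains no box
covering $y$.

Let $x,x_1,\dots,x_m$ be the boxes of $\cP$ that cover $y$, and let
$x\notin\kappa$. The substitution $p\mapsto p^{(r)}$ is an automorphism of $R$.
By Lemma~\ref{lem:smt}(a), the product
\[p_\kappa^{(r)}\,p_{\kappa_{x_1}}^{(r)}\cdots p_{\kappa_{x_m}}^{(r)}\]
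lies in the ideal generated by the $p_\pi^{(r)}$ with
$\pi\subseteq\kappa\cap\kappa_{x_1}\cap\dots\cap\kappa_{x_m}$. Such a $\pi$
contains no box covering $y$, so the product is in $\Ann(U)$. The $x_i$ have the
rank of $x$ and are unlabeled in $U$. As in the first paragraph, the
corresponding factors have approximable reciprocals. Hence
$p_\kappa^{(r)}\in\Ann(U)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:frozen} and~\ref{thm:main}}
Slides preserve the set of labels, so one value of $q$ serves for a whole
equivalence class. If $U\equiv U'$, then $\Ann(U)=\Ann(U')$ by
Lemma~\ref{lem:invariant}. Lemma~\ref{lem:detect} with $k=0$ gives
$\FR(U)=\FR(U')$. This is Theorem~\ref{thm:frozen}. From now on, $\FR(T)$
denotes the frozen part of any rectification of $T$.

For Theorem~\ref{thm:main} we show that a straight tableau $U\equiv M_\mu$
equals $M_\mu$. We use induction on $|\mu|$, the empty case being clear. By
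Theorem~\ref{thm:frozen}, $\FR(U)=\mu$. So it suffices to rule out a box $y$ of
$U$ outside $\mu$.

Form $\overline U$ by erasing the label $1$, sliding into $\hat0$, and lowering
all labels by one. The same operation turns $M_\mu$ into $M_{\overline\mu}$,
where $\overline\mu$ is $\mu$ without its maximal boxes. Hence
$\overline U\equiv M_{\overline\mu}$, and $\overline U=M_{\overline\mu}$ by
induction. Since $y\notin\overline\mu$, the label of $y$ moved during the slide
to some $y'\lessdot y$. Then
\[U(y)-1=\overline U(y')=\rk(y')=\rk(y)-1.\]
So $y\in\FR(U)=\mu$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main2}}
We will establish the identity
\begin{equation}\label{eqn:goal}
\cO_{\nu/\lambda}=\sum_\pi(-1)^{|\nu|-|\lambda|-|\pi|}D_{\pi,\lambda}^\nu\,
\cO_\pi\qquad\text{in }K_0(X).
\end{equation}

Let us first see that it suffices. The class $\cO^\lambda\cap\cO_\nu$ equals
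$\cO_{\nu/\lambda}$ if $\lambda\subseteq\nu$, and is zero otherwise. On $G/B$
this holds because opposite Schubert varieties are Tor-independent, with reduced
intersection \cite{Ku2,KS}. It passes to $G/P$ because that intersection maps
birationally onto $X_{\nu/\lambda}$, and both have rational singularities
(\cite{KS} and Lemma~\ref{lem:smt}). Also $\chi(\cO_{\nu/\lambda})=1$ by
Lemma~\ref{lem:smt}(b). M\"obius inversion in Lemma~\ref{lem:smt}(c) now gives
\begin{equation}\label{eqn:pairing}
\cO^\lambda\cap\cL^{-1}\cO_\nu=\cL^{-1}\cO_{\nu/\lambda},\qquad
\chi(\cO^\mu\cap\cL^{-1}\cO_\pi)=\delta_{\mu,\pi}.
\end{equation}
Hence $C_{\lambda,\mu}^\nu=\chi(\cO^\mu\cap\cL^{-1}\cO_{\nu/\lambda})$ is the
coefficient of $\cO_\mu$ in $\cO_{\nu/\lambda}$. As $C_{\lambda,\mu}^\nu$ is
symmetric in $\lambda$ and $\mu$, the theorem follows from (\ref{eqn:goal}).

As in Brion's proof of positivity \cite{Br}, we remove the signs by passing to
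the canonical sheaves $\omega_\theta$ of the $X_\theta$. Grothendieck duality on
$K_0(X)$ sends $\cO_\theta$ to $(-1)^{|\theta|}[\omega_\theta]$. Let
$W_m(\theta)=H^0(X_\theta,\omega_\theta(m))$. We identify a section with a
Laurent polynomial $f$ by writing it as $f(t)\,p_\lambda^m\prod dt_x/t_x$ on
$\gamma_\theta$. For $S\in\INC_q(\theta)$, put
$t^{[S]}=\prod_{x\in\theta}t_x^{\,q+1-S(x)}$.

\begin{Lemma}\label{lem:basis}
For large $q$, the space $W_{q+1}(\theta)$ has a basis $f_S$, indexed by
$S\in\INC_q(\theta)$, such that $f_S$ has $z$-initial form $t^{[S]}$ for every
ascending $z$.
\end{Lemma}

\begin{proof}
The exponents of the $t^{[S]}$ are the interior lattice points of the order
polytope dilated by $q+1$. So the $t^{[S]}$ form a basis of
$H^0(\omega_{Y_\theta}(q+1))$. The varieties $X_\theta$ and $Y_\theta$ are
Cohen-Macaulay with the same Hilbert polynomial. Thus
$\dim W_{q+1}(\theta)=|\INC_q(\theta)|$ for large $q$.

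Let $0\neq f\in W_{q+1}(\theta)$, and let $z$ be ascending. Consider the smooth
locus of the family in Lemma~\ref{lem:smt}(b). After multiplication by a power of
$\eps$, $f$ defines a section of its twisted relative canonical bundle. This
section is regular off the central fiber. It is also regular along the dense
torus of that fiber, where it equals the initial form of $f$. Hence it has no
poles. As $Y_\theta$ is normal, the initial form is a nonzero combination of the
$t^{[S]}$.

So extracting the coefficients of the $t^{[S]}$ is an injective map on
$W_{q+1}(\theta)$, and therefore bijective. Let $f_S$ have coefficient $1$ at
$t^{[S]}$ and $0$ at the others. For any ascending $z$, its initial form can only
be $t^{[S]}$.
\end{proof}

\begin{Lemma}\label{lem:additive}
Fix a shape $\mu$. For large $q$ there is a homomorphism
$\Phi_\mu:K_0(X)\to{\mathbb Z}$ such that, for all $\theta$ and general $g\in N$,
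\begin{equation}\label{eqn:quotient}
\Phi_\mu(\omega_\theta)=\dim\Big(W_{q+1}(\theta)\Big/
\sum_{\kappa\not\supseteq\mu}(p_\kappa\circ g)\,W_q(\theta)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
This is an instance of homological transversality; compare \cite{Si}. Let
$Z=X_{\cP/\mu}$. Consider the dominant map $N\times Z\to X$ given by
$(g,y)\mapsto g^{-1}y$. Its fiber over a point of the cell $N[v_\pi]$ is the
preimage of $Z\cap N[v_\pi]$ under an orbit map, which is smooth. This
intersection is empty or open in $X_{\pi/\mu}$. So every nonempty fiber is
reduced, of pure dimension $\dim N-|\mu|=\dim(N\times Z)-\dim X$. An
equidimensional map onto an open subset of a normal variety is flat when its
fibers are reduced \cite[14.4.4, 15.2.3]{EGA}.

Thus pulling a coherent sheaf ${\mathcal F}(q+1)$ back to the generic fiber of
$N\times Z\to N$ is exact. Let $\Phi_\mu({\mathcal F})$ be the Euler
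characteristic of this pullback. The $p_\kappa\circ g$ with
$\kappa\not\supseteq\mu$ generate the ideal of $g^{-1}Z$, so
(\ref{eqn:quotient}) follows from Serre vanishing.
\end{proof}

Fix $q$ large enough for all $\theta$ and $\mu$, and put
\[b_\mu(\theta)=\#\{T\in\INC_q(\theta):\ \mu\subseteq\FR(T)\}.\]

\begin{Lemma}\label{lem:bound}
We have $\Phi_\mu(\omega_\theta)\geq b_\mu(\theta)$, with equality if $\theta$ is
straight.
\end{Lemma}

\begin{proof}
Let $\theta=\nu/\lambda$. For $T\in\INC_q(\theta)$, define a functional on
Laurent polynomials by
\[\rho_T(f)=\int\frac{f}{H(\gamma_\theta)}\prod_{x\in\theta}\frac{dt_x}{t_x},\]
the integral being over the pinned circles of $T$.

Let $F$ be a linear form in the $p_\kappa$ that lies in $\Ann(T)$. We claim that
$\rho_T(F(\gamma_\theta)f)=0$ for all $f$. Consider the integral of
$(Ff/H)\prod_{x\in\theta}dt_x/t_x$ over the pinned circles, with $F$ and $H$
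evaluated on $\gamma_\cP$. It is a holomorphic function of the free variables.
Its Laurent coefficients vanish, so it is identically zero. Multiply the
variables of $\lambda$ by $s$ and those outside $\nu$ by $s^{-1}$, and let
$s\to\infty$. The points stay admissible, and $\gamma_\cP/t^\lambda$ converges to
$\gamma_\theta$. The claim follows. The same limit shows that
$H_j(\gamma_\theta)$ is asymptotic to a nonzero constant times
$\prod_{x\in\theta}(1-\eps^{-j}u_x)$.

Next, the $\rho_T$ are linearly independent on $W_{q+1}(\theta)$. Indeed,
$z=T-\rk/2$ is ascending, so Lemma~\ref{lem:basis} gives
\[\rho_T(f_S)\sim c_T\prod_{x\in\theta}\eps^{(q+1-S(x))(T(x)-\rk(x)/2)},\]
where $c_T\neq0$ does not depend on $S$. After rescaling rows and columns, the
entries of this matrix are asymptotic to $\eps^{\sum_x(S(x)-T(x))^2/2}$. So the
matrix tends to the identity.

By Lemmas~\ref{lem:invariant} and~\ref{lem:detect}, each $\rho_T$ with
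$\mu\subseteq\FR(T)$ vanishes on the subspace
\[\sum_{x\in\mu}\ \sum_{\kappa\not\ni x}p_\kappa^{(\rk(x))}\,W_q(\theta)\
\subseteq\ W_{q+1}(\theta).\]
Hence this subspace has codimension at least $b_\mu(\theta)$. We have proved this
for a nonempty Euclidean open set of parameters $(a,g)$. It is a Zariski closed
condition, so it holds for all parameters. Setting every $a_r=0$ gives the
subspace in (\ref{eqn:quotient}), and the inequality follows.

Now let $\theta=\nu$ be straight. The general dimension in (\ref{eqn:quotient})
is at most the dimension at $g=1$. Suppose $S\in\INC_q(\nu)$ has frozen part
$\kappa\not\supseteq\mu$. Lowering its labels outside $\kappa$ by one gives a
tableau $S'\in\INC_{q-1}(\nu)$. The product $p_\kappa f_{S'}$ has initial form
$t^{[S]}$. These products are independent, so the quotient has dimension at most
$b_\mu(\nu)$.
\end{proof}

We now show that equality holds for every $\theta$. M\"obius inversion and
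duality turn Lemma~\ref{lem:smt}(c) into
\[\cL[\omega_{\nu/\lambda}]
=\sum_{\nu/\kappa\text{ antichain}}[\omega_{\kappa/\lambda}]
=\sum_{\kappa/\lambda\text{ antichain}}[\omega_{\nu/\kappa}].\]
Iterating each formula $n$ times, we find
\[\sum_\lambda|\INC_n(\lambda)|\,[\omega_{\nu/\lambda}]=\cL^n[\omega_\nu]
=\sum_\pi|\INC_n(\nu/\pi)|\,[\omega_\pi].\]
Infusion (\ref{eqn:infusion}) gives the parallel identity
\[\sum_\lambda|\INC_n(\lambda)|\,b_\mu(\nu/\lambda)
=\sum_\pi|\INC_n(\nu/\pi)|\,b_\mu(\pi).\]
Apply $\Phi_\mu$ to the former and subtract the latter. By
Lemma~\ref{lem:bound}, the right sides cancel and the left side is a sum of
nonnegative terms. Each $\INC_n(\lambda)$ is nonempty. Therefore
$\Phi_\mu(\omega_{\nu/\lambda})=b_\mu(\nu/\lambda)$ for all $\lambda$.

Finally, restrict (\ref{eqn:infusion}) to the pairs with $S=M_\lambda$. Their
images are the pairs $(U,S')$ in which $S'$ rectifies to $M_\lambda$ in the order
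given by $U$. By Theorem~\ref{thm:main}, each $U$ of shape $\pi$ has exactly
$D_{\pi,\lambda}^\nu$ such partners. Hence
$b_\mu(\nu/\lambda)=\sum_\pi D_{\pi,\lambda}^\nu\,b_\mu(\pi)$. In other words,
every $\Phi_\mu$ vanishes on
\[[\omega_{\nu/\lambda}]-\sum_\pi D_{\pi,\lambda}^\nu\,[\omega_\pi].\]
The $[\omega_\pi]$ span $K_0(X)$, by the cell decomposition. The matrix
$\Phi_\mu(\omega_\pi)=b_\mu(\pi)$ is unitriangular with respect to inclusion. So
the displayed class is zero, and duality gives (\ref{eqn:goal}).\qed

\section{Structure constants for the dual basis}

By definition, $\chi(\cI^\lambda\cap\cO_\pi)=\delta_{\lambda,\pi}$. Comparing
with (\ref{eqn:pairing}), we see that $\cI^\lambda$ and $\cL^{-1}\cO^\lambda$
pair in the same way with every class in $K_0(X)$. Using this once for each
factor gives
\[E_{\lambda,\mu}^\nu=\chi(\cI^\lambda\cI^\mu\cap\cO_\nu)
=\chi(\cO^\lambda\cO^\mu\cap\cL^{-2}\cO_\nu).\]
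By M\"obius inversion in Lemma~\ref{lem:smt}(c),
\[\cL^{-2}\cO_\nu=\sum_{\nu/\kappa\text{ antichain}}
(-1)^{|\nu/\kappa|}\,\cL^{-1}\cO_\kappa.\]
Thus $E_{\lambda,\mu}^\nu$ is the sum of $(-1)^{|\nu/\kappa|}C_{\lambda,\mu}^\kappa$
over these $\kappa$. Corollary~\ref{cor:dual} now follows from
Theorem~\ref{thm:main2}.\qed

\end{document}
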